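\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\III}{\mathfrak{I}^\omega_s(\lambda,\Lambda)}
\newcommand{\Lw}{L^1_{w_s}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{Step #1:}}}

\title[Smooth approximations and a threshold at order one]{Smooth approximations for fully nonlinear nonlocal equations: exact equations and a threshold at order one}
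\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every viscosity solution of a fully nonlinear nonlocal elliptic equation of order $2s$ is a limit of $C^\infty$ solutions of nearby equations in the same class, with prescribed right-hand sides and without any uniqueness assumption. We also determine when the operator can be left unchanged. For H\"older coefficients this is always possible if $s\le\frac12$. For every $s>\frac12$, and in every dimension, it is impossible for some translation invariant operator.
\end{abstract}

\maketitle

\section{Introduction}

Convolution turns a weak solution of a linear equation with constant coefficients into a smooth solution of the same equation, and in this way a priori estimates reach weak solutions. Fully nonlinear equations have no such operation. In the second order case solutions can be singular \cite{NV08}, and the regular approximations of \cite{CS10} are obtained by leaving the class of local equations.

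For a fully nonlinear nonlocal equation
\begin{equation}\label{eq:main}
\I(u,x)=f(x)\quad\text{in }B_1
\end{equation}
one can stay within the class, by making the operator linear on short jumps. This idea is due to Caffarelli and Silvestre \cite{CS11b} and was developed in \cite{Kri13,Ser15}. The most general result we know is that of Fern\'andez-Real \cite[Theorem 1.1]{Fer23} (see also \cite[Theorem 3.4.1]{FR24}): a bounded solution of \eqref{eq:main} is a limit of functions $u_\eps\in C_c^\infty(\R^n)$ with $\I_\eps(u_\eps,x)=f_\eps(x)$, for some operators $\I_\eps$ in the class of $\I$ and some $f_\eps\to f$. It leaves three questions.
\begin{itemize}
\item Can $f_\eps$ be prescribed? The remarks in \cite{Fer23} identify it with a mollification of $f$, but the proof yields this only up to a small $x$-dependent error, even when $\I$ is translation invariant and $f=0$.
\item Is uniqueness needed? The proof in \cite{Fer23} uses uniqueness of viscosity solutions to identify the limit with $u$. For $x$-dependent kernels, the available uniqueness theorems require additional regularity; see \cite{MS15}.
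\item Can one take $\I_\eps=\I$, as for linear equations?
\end{itemize}
We answer all three. The answer to the last one depends on the order of the equation.

We work in the class of \cite{Fer23}. Write
$\delta v(x,y)=\frac12\big(v(x+y)+v(x-y)\big)-v(x)$, and let $\omega$ be a nondecreasing modulus of continuity. Then $\III$ consists of the operators
\begin{equation}\label{eq:I}
\I(v,x)=\inf_{b\in\B}\sup_{a\in\A}\Big\{\int_{\R^n}\delta v(x,y)K_{ab}(x,y)\,dy+c_{ab}(x)\Big\}
\end{equation}
such that $\I(0,\cdot)$ is bounded, each $c_{ab}$ has modulus $\omega$, and each $K_{ab}$ is even in $y$ and satisfies
\begin{equation}\label{eq:K}
0<\lambda\le|y|^{n+2s}K_{ab}(x,y)\le\Lambda,\qquad
\int_{B_{2t}\setminus B_t}|K_{ab}(x,y)-K_{ab}(x',y)|\,dy\le\frac{\omega(|x-x'|)}{t^{2s}}
\end{equation}
for all $t>0$. The operator is \emph{translation invariant} if $K_{ab}$ and $c_{ab}$ do not depend on $x$. It is \emph{concave} (resp.\ \emph{convex}) if $\A$ (resp.\ $\B$) is a singleton, and \emph{smooth} if it maps $C^\infty_b(\R^n)$ into itself.

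Let $w_s(x)=(1+|x|^{n+2s})^{-1}$ and $\Lw=L^1(\R^n;w_s)$. In the following statements, $u_k\to u$ means convergence locally uniformly in $B_1$ and in $\Lw$. The convergence $\I_k\to\I$ is defined in subsection~\ref{ssec:notation}. It implies the weak convergence of \cite{CS11}, and that $\I_k(0,\cdot)\to\I(0,\cdot)$ uniformly in $B_1$.

\begin{thm}\label{thm:exact}
Let $s\in(0,1)$, $\I\in\III$, $f\in C(B_1)$ and $r\in(0,1)$. Let $u\in C(B_1)\cap\Lw$ be any viscosity solution of \eqref{eq:main}, and let $f_k\in C^\infty(B_1)$ be any sequence converging to $f$ locally uniformly.

Then there are smooth operators $\I_k\in\III$ and functions $u_k\in C_c^\infty(\R^n)$ such that $\I_k\to\I$, $u_k\to u$, and
\[
\I_k(u_k,x)=f_k(x)\quad\text{in }B_r .
\]
Moreover, $\limsup_k\|u_k\|_{L^\infty(\R^n)}\le\|u\|_{L^\infty(\R^n)}$. If $\I$ is translation invariant, so are the $\I_k$. If $\I$ is concave (resp.\ convex) and satisfies the comparison principle, as translation invariant operators do, then the $\I_k$ are concave (resp.\ convex).
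\end{thm}

Next we keep the operator fixed.

\begin{thm}\label{thm:fixed}
Let $s,\I,f,r,u$ be as in Theorem~\ref{thm:exact}.
\begin{enumerate}
\item[(a)] If $s\le\frac12$ and $\omega$ is a H\"older modulus, of any exponent, then there are $u_k\in C_c^\infty(\R^n)$ such that $u_k\to u$ and $\I(u_k,\cdot)\to f$ uniformly in $B_r$.
\item[(b)] If $\I$ is translation invariant, then for every $s\in(0,1)$ there are $u_k^\pm\in C_c^\infty(\R^n)$ such that $u_k^\pm\to u$ and $\I u_k^+<f<\I u_k^-$ in $B_r$.
\end{enumerate}
\end{thm}

The range of $s$ in (a) is optimal. To state this, let $\Nn v(x)=\int|\delta v(x,y)|\,|y|^{-n-2s}dy$.

\begin{thm}\label{thm:fail}
Let $n\ge1$, $s\in(\frac12,1)$ and $\alpha\in(0,1)$. There are constants $0<\lambda<\Lambda$, a translation invariant operator $\I\in\III$ with $\I0=0$, and a bounded viscosity solution $u$ of $\I u=0$ in $B_1$, with the following property. If $u_k\to u$ and, for some $M$,
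\begin{equation}\label{eq:near}
\I u_k+\lambda\Nn u_k\ge-M,\qquad \I u_k-\lambda\Nn u_k\le M\qquad\text{in }B_{1/2}
\end{equation}
in the viscosity sense, then $u_k\notin C^{1,\alpha}(B_{1/2})$ for all large $k$.

In particular, $\|\I u_k\|_{L^\infty(B_{1/2})}\to\infty$ for every sequence of smooth functions $u_k\to u$.
\end{thm}

\begin{rem}
Because of the terms $\lambda\Nn$ in \eqref{eq:near}, it does not help to perturb the kernels of $\I$ by at most $\lambda|y|^{-n-2s}$. Thus, for $s>\frac12$, the operators in Theorem~\ref{thm:exact} must in general differ from $\I$ by a definite amount at small scales. The kernels in Theorem~\ref{thm:fail} are smooth away from the origin, and $\Lambda/\lambda$ is large.
\end{rem}

\begin{rem}
In Theorem~\ref{thm:exact} the constants $\lambda,\Lambda$ and the modulus $\omega$ are exactly those of $\I$. The comparison principle (Definition~\ref{defi:cp}) is assumed only in the last assertion. We do not know whether concavity and $\omega$ can both be preserved without it.
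\end{rem}

\subsection{Outline of the proof}
Section~\ref{sec:prel} collects notation and known results. In Section~\ref{sec:op} we regularize the operator. We linearize short jumps as in \cite{CS11b}, and mollify a finite $\inf\sup$ as in \cite{Fer23}. We also let the coefficients be evaluated at nearby points, in the spirit of \cite{Kry00}, with a parameter that selects the lowest or the highest outcome.

In Section~\ref{sec:smooth} we prove Theorem~\ref{thm:exact}. The parameter is chosen by a fixed point argument, so that it pushes the approximate solution towards $u$. For second order equations, approximations of a given viscosity solution appear in \cite{JKS02}, and a switching between two operators, close in spirit to ours, in \cite[Lemma 3.1]{Jes26}.

Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed}. Part (a) uses an a priori estimate of a known type (cf.\ \cite{Kri13,Ser15}). Part (b) is a nonlocal counterpart of Krylov's one-sided approximations \cite{Kry14}.

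Section~\ref{sec:fail} is independent of Sections~\ref{sec:op}--\ref{sec:fixed} and proves Theorem~\ref{thm:fail}. There we build an operator that recognizes a certain profile at one scale and forces a copy of it at the next scale.

\section{Preliminary steps}\label{sec:prel}

\subsection{Notation}\label{ssec:notation}
We fix an even mollifier $\varphi\ge0$ supported in $B_1$, with rescalings $\varphi_t$. Let $d\mu=|y|^{-n-2s}dy$, and let $X$ be the separable Banach space of even functions in $L^1(\mu)$. We put $\Delta^sv(x)=\int\delta v(x,y)\,d\mu(y)$, a negative multiple of $(-\Delta)^sv$, and
\[
\M^+v(x)=\int\big(\Lambda(\delta v)_+-\lambda(\delta v)_-\big)\,d\mu,\qquad \M^-v=-\M^+(-v).
\]
For $H\in X$, set
\[
\ell_{ab}(x,H)=\int H(y)K_{ab}(x,y)\,dy+c_{ab}(x),\qquad F(x,H)=\inf_b\sup_a\ell_{ab}(x,H).
\]
Then $\I(v,x)=F(x,\delta v(x,\cdot))$, and we call $F$ the \emph{functional} of $\I$. It is nondecreasing and $\Lambda$-Lipschitz in $H$, and $\M^-v\le\I(v+v')-\I v'\le\M^+v$. By \eqref{eq:K},
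\begin{equation}\label{eq:mod}
|\ell_{ab}(x,H)-\ell_{ab}(x',H)|\le\omega(|x-x'|)\Big(1+\sum_{i\in\mathbb Z}2^{-2si}\sup_{B_{2^{i+1}}\setminus B_{2^i}}|H|\Big).
\end{equation}
By density, for each compact $\Cc\subset X$, the functions $\ell_{ab}(\cdot,H)$ with $H\in\Cc$ share a modulus of continuity.

We write $\I_k\to\I$ if $F_k(\cdot,H)\to F(\cdot,H)$ uniformly in $B_1$ for every $H\in X$. The convergence is then uniform on $B_1\times\Cc$ for every compact $\Cc$.

Let $D$ be open and $v\in C(D)\cap\Lw$. We say that $\I v\ge q$ in $D$ in the \emph{viscosity sense} if the following holds. Whenever a $C^2$ function touches $v$ from above at $x$, in a ball compactly contained in $D$, the function $\phi$ obtained by extending it by $v$ satisfies $\I(\phi,x)\ge q(x)$. Supersolutions are defined symmetrically. The definition applies to any operator whose functional is continuous and nondecreasing in $H$.

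\subsection{Preliminary results}

\begin{thm}[\cite{CS09}, {\cite[Theorem 2.6]{CS11}}]\label{thm:holder}
There are $\alpha_0\in(0,1)$ and $C$, depending only on $n,s,\lambda,\Lambda$, such that if $\M^+v\ge-C_0$ and $\M^-v\le C_0$ in $B_1$, then
\[
\|v\|_{C^{\alpha_0}(B_{1/2})}\le C\big(\|v\|_{L^\infty(B_1)}+\|v\|_{\Lw}+C_0\big).
\]
\end{thm}

\begin{lem}[cf.\ {\cite[Lemma 4.3]{CS11}}]\label{lem:stab}
Suppose that the functionals of $\I_j$ converge to that of $\I$ uniformly on compact subsets of $D\times X$, and that $v_j\to v$ locally uniformly in $D$ and in $\Lw$. If $\I_jv_j\ge q_j$ in $D$ and $q_j\to q$ locally uniformly, then $\I v\ge q$ in $D$. The same holds for supersolutions.
\end{lem}

\begin{proof}
We may assume that the test function touches $v$ strictly, at a point $x$. Its vertical translates touch $v_j$ at points $x_j\to x$, and the second differences of the extended functions converge in $X$.
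\end{proof}

We use two more standard facts. First, for $m>0$ the resolvent $(m-\lambda\Delta^s)^{-1}$ is the convolution with a nonnegative integrable kernel. It maps $L^\infty$ into $C^\beta_b$ for $\beta<2s$, and $C_b^\beta$ into $C_b^{\beta+2s}$ when neither exponent is an integer \cite[Section 2]{Sil07}. Second, if $\I\in\III$ is translation invariant with $\I0=0$, and $U\in C_c^\infty(\R^n)$, then there is a continuous viscosity solution of $\I u=0$ in $B_1$ with $u=U$ outside $B_1$, and $|u|\le\|U\|_{L^\infty}$; see \cite[Section 5]{CS09} and \cite{Mou17}.

\section{Approximation of the operator}\label{sec:op}

Let $\I\in\III$. For $d,t\in[0,1]$ we define
\[
F_d(x,t,H)=\inf_{b\in\B,\,|z|\le d}\ \sup_{a\in\A,\,|z'|\le d}\ \ell_{ab}\big(x+tz+(1-t)z',H\big).
\]
As $d\to0$, we have $F_d\to F$ uniformly in $x$, in $t$, and for $H$ in compact sets. Let $\I_d^-$ and $\I_d^+$ be the operators with functionals $F_d(x,1,H)$ and $F_d(x,0,H)$. Their purpose is that
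\begin{equation}\label{eq:order}
F_d(x,1,H)\le F(x',H)\le F_d(x,0,H)\quad\text{whenever }|x-x'|\le d .
\end{equation}

\begin{lem}\label{lem:comp}
Let $d,\eps>0$, $f\in C(B_1)$, and let $D\Subset B_1$ be open. Let $v,w\in\Lw$ be continuous near $\overline D$, with $v\le w$ outside $D$. Assume that, in $D$,
\[
\text{either}\quad \I_d^-v\ge f+\eps\ \text{ and }\ \I w\le f,\qquad\text{or}\quad \I v\ge f\ \text{ and }\ \I_d^+w\le f-\eps .
\]
Then $v\le w$.
\end{lem}

\begin{proof}
We treat the first case; the second is symmetric. Suppose that $\sup(v-w)>0$. Let $(x_t,x_t')$ maximize $v(x)-w(x')-|x-x'|^2/t$, for $x,x'$ in a small closed neighborhood of $\overline D$. Along a sequence $t\to0$, both points tend to a point $\bar x\in D$ where $v-w$ attains its global maximum. Fix $R$ with $B_{2R}(\bar x)\subset D$.

For small $t$ and $\varsigma<R$, touch $v$ from above in $B_\varsigma(x_t)$, and $w$ from below in $B_\varsigma(x_t')$, by the paraboloids given by maximality. Let $H,H'$ be the second differences of the extended functions at $x_t,x_t'$. Then $H-H'=2|y|^2/t$ for $|y|<\varsigma$, and $H\le H'$ for $\varsigma\le|y|<R$. On $\{|y|\ge R\}$, the difference $H-H'$ converges in $L^1(\mu)$ to $\delta(v-w)(\bar x,\cdot)\le0$ as $t\to0$. Since $|x_t-x_t'|\le d$ for small $t$, \eqref{eq:order} gives
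\[
f(x_t)+\eps\le F(x_t',H)\le F(x_t',H')+\Lambda\|(H-H')_+\|_X\le f(x_t')+C\varsigma^{2-2s}/t+o(1).
\]
Letting $\varsigma\to0$ and then $t\to0$, we reach a contradiction.
\end{proof}

\begin{defi}\label{defi:cp}
We say that $\I$ satisfies the \emph{comparison principle} if Lemma~\ref{lem:comp} holds with $d=0$, that is, with $\I$ in place of $\I_d^\pm$.
\end{defi}

Translation invariant operators satisfy it, because $\I_d^\pm=\I$ for them.

We call an operator \emph{regular} if it has the form $\lambda\Delta^s+\G$, with
\begin{equation}\label{eq:regular}
\G v(x)=\Phi\Big(\Big\{\int\delta v(x,y)k_i(x,y)\,dy+c_i(x)\Big\}_{1\le i\le N}\Big).
\end{equation}
Here $\Phi\in C^\infty(\R^N)$, $\nabla\Phi$ is everywhere a probability vector, $c_i\in C_b^\infty(\R^n)$, and the even kernels $k_i\ge0$ satisfy $|D_x^lk_i|\le C_lw_s(y)$ for all $l\ge0$. Such a $\G$ maps $C_b^\beta(\R^n)$ into itself for every $\beta\ge0$. In particular, regular operators are smooth.

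Fix a $1$-Lipschitz map $\pi\in C_b^\infty(\R^n;\R^n)$ that is the identity on $B_1$.

\begin{lem}\label{lem:op}
For each $d\in[0,1]$ there are functions $F_{d,j}$, converging to $F_d$ uniformly on compact subsets of $\R^n\times[0,1]\times X$, with the following property. For every $\theta\in C_b^\infty(\R^n;[0,1])$, the operator
\[
\J^\theta_{d,j}(v,x)=F_{d,j}\big(\pi(x),\theta(x),\delta v(x,\cdot)\big)
\]
is regular, and belongs to $\mathfrak I_s^{\tilde\omega}(\lambda,\Lambda)$ with $\tilde\omega(t)=\omega\big((1+2d\|\nabla\theta\|_{L^\infty})t\big)$. If $d=0$, it inherits translation invariance, concavity and convexity from $\I$.
\end{lem}

\begin{proof}
The functions of $(x,t,H)$ appearing in the definition of $F_d$ are equicontinuous. Take a dense sequence of points in $\R^n\times[0,1]\times X$. Choose a finite set of pairs $(b,z)$, and then a finite set of pairs $(a,z')$, such that the resulting $\min\max$ is within $1/j$ of $F_d$ at the first $j$ points. By equicontinuity, these functions converge to $F_d$ uniformly on compact sets.

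Let $\tau=1/j$. We make two further changes. First, we replace $c_{ab}$ by $c_{ab}*\varphi_\tau$, and $K_{ab}$ by the kernel equal to $\lambda|y|^{-n-2s}$ for $|y|\le\tau$ and to $(K_{ab}(\cdot,y)*\varphi_\tau)(x)$ for $|y|>\tau$. This preserves \eqref{eq:K} and the modulus of $c_{ab}$. It changes $\ell_{ab}$ by an amount that tends to zero uniformly in $a,b,x$ and for $H$ in compact sets. Second, we replace the function $\min\max$ on $\R^N$ by its mollification $\Phi$ at scale $\tau$, which differs from it by at most $\tau$. The result is $F_{d,j}$.

The function $\Phi$ is nondecreasing in each variable, and $\Phi(p+t\mathbf 1)=\Phi(p)+t$, where $\mathbf 1=(1,\dots,1)$. Hence $\nabla\Phi$ is a probability vector. Taking $\lambda\Delta^s$ out of $\Phi$, we see that $\J^\theta_{d,j}$ is regular. By the mean value theorem,
\[
\Phi(p)=\inf_{p'\in\R^N}\ \sup_{q\in\nabla\Phi(\R^N)}\{q\cdot(p-p')+\Phi(p')\}.
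\]
So $\J^\theta_{d,j}$ has the form \eqref{eq:I}. Up to additive constants in the zero order terms, its coefficients are convex combinations of the modified ones, evaluated at $\pi(x)+\theta(x)z+(1-\theta(x))z'$. This point depends on $x$ with Lipschitz constant at most $1+2d\|\nabla\theta\|_{L^\infty}$, which gives $\tilde\omega$.

If $d=0$ and $\A$ (resp.\ $\B$) is a singleton, then $\Phi$ is concave (resp.\ convex), and so is the infimum (resp.\ supremum) of its tangent planes. The assertion on translation invariance is clear.
\end{proof}

\section{Approximation by smooth solutions}\label{sec:smooth}

Let $\I,f,r,u$ be as in Theorem~\ref{thm:exact}. Put $r_i=r+i(1-r)/4$. For $i=0,1,2$, fix $\zeta_i\in C_c^\infty(B_{r_{i+1}};[0,1])$ equal to $1$ in $B_{r_i}$. Since $\delta\zeta_i(x,\cdot)\le0$ for $x\in B_{r_i}$, we have
\begin{equation}\label{eq:bump}
\M^+\zeta_i\le-c_0\quad\text{in }B_{r_i},\qquad c_0:=\lambda\mu(\R^n\setminus B_2).
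\end{equation}
Let $\eps>0$, and let $g,\tilde f\in C_c^\infty(\R^n)$ satisfy
\begin{equation}\label{eq:data}
|g-u|\le\eps\ \text{ and }\ |\tilde f-f|\le\eps\ \text{ in }B_{r_3},\qquad\|g-u\|_{\Lw}\le\eps .
\end{equation}
In this section and the next, $C$ depends only on $n,s,\lambda,\Lambda,r$. Constants $C_\eps$ may also depend on $\eps,g,\tilde f,\omega$ and on
\[
A:=\|\I(0,\cdot)\|_{L^\infty(\R^n)}+\omega(1)+1 .
\]
For each $d$ and all large $j$, we have $|\J^\theta_{d,j}(0,\cdot)|\le A$ for every $\theta$, because $\pi$ is bounded.

Let $C_0=\Lambda\mu(\R^n\setminus B_1)$, and set $W=\eps+M_0\zeta_1$ and $\kappa=\kappa_0(1-\zeta_0)$. By \eqref{eq:bump}, we can choose first $M_0$ and then $\kappa_0$ so large that
\begin{equation}\label{eq:W}
\M^+W-\kappa W\le-\big(A+\Lambda\|\Nn g\|_{L^\infty}+\|\tilde f\|_{L^\infty}+C_0\eps\big)\quad\text{in }\R^n .
\end{equation}
Fix a smooth $\Theta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Finally, let $\chi$ be either the constant $1$, or a function in $C_c^\infty(\R^n;[0,1])$ equal to $1$ on $B_2\cup\operatorname{supp}g$.

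\begin{lem}\label{lem:exist}
Let $\J^\theta$ be one of the families $\J^\theta_{d,j}$ of Lemma~\ref{lem:op}, built from any operator in $\III$. Assume that $|\J^\theta(0,\cdot)|\le A$ for all $\theta$, and let $\varrho>0$. Then there is $v\in C_b^\infty(\R^n)$ with $|v-g|\le W$ and
\begin{equation}\label{eq:pen}
\J^{\theta_v}v=\tilde f+\kappa(v-g)+h_v\quad\text{in }\R^n,
\end{equation}
where
\[
\theta_v=\Theta\big(\eps^{-1}\varphi_\varrho*(v-g)\big),\qquad h_v=\zeta_0\big(\J^{\theta_v}v-\J^{\theta_v}(\chi v)\big).
\]
Moreover, $|h_v|\le C_0\eps$ and $\|v\|_{C^{\alpha_0}(\R^n)}\le C_\eps$, with $C_\eps$ independent of $d,j,\varrho$.
\end{lem}

\begin{proof}
Write $\J^\theta=\lambda\Delta^s+\G^\theta$, and let $\mathcal K=\{v\in C(\R^n):|v-g|\le W\}$. If $v\in\mathcal K$, then $(1-\chi)v$ vanishes in $B_2$ and is bounded by $\eps$. Hence
\[
h_v=\zeta_0\big(\lambda\Delta^s((1-\chi)v)+\G^{\theta_v}v-\G^{\theta_v}(\chi v)\big)
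\]
is well defined, and $|h_v|\le C_0\eps$.

The kernels in $\G^\theta$ have bounded mass, uniformly in $\theta$. So we can fix $m>0$ such that $v\mapsto mv+\G^\theta v-\kappa v$ preserves order for every fixed $\theta$. Define
\[
\mathcal Tv=(m-\lambda\Delta^s)^{-1}\big[mv+\G^{\theta_v}v-\kappa(v-g)-\tilde f-h_v\big].
\]
For $v\in\mathcal K$, the bracket is at most
\[
(m-\lambda\Delta^s)(g+W)+\J^{\theta_v}(g+W)-\kappa W-\tilde f-h_v\le(m-\lambda\Delta^s)(g+W).
\]
Here we used \eqref{eq:W} and $\J^\theta(g+W)\le A+\Lambda\Nn g+\M^+W$. The lower bound is symmetric, and therefore $\mathcal T\mathcal K\subset\mathcal K$.

The brackets are uniformly bounded, so $\mathcal T\mathcal K$ is equicontinuous. By dominated convergence, $\mathcal T$ is continuous for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point $v$.

We have $\theta_v\in C_b^\infty$, so the bracket belongs to $C_b^\beta$ whenever $v$ does. By iteration, $v\in C_b^\infty$, and \eqref{eq:pen} holds. Its right-hand side is bounded by $C_\eps$. Hence $\M^+v\ge-C_\eps$ and $\M^-v\le C_\eps$ in $\R^n$, and Theorem~\ref{thm:holder} applies.
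\end{proof}

\begin{lem}\label{lem:close}
Let $d>0$, or let $d=0$ and assume the comparison principle. Let $v\in C(\R^n)$ satisfy $|v-g|\le W$ and, with $C_1=C_0+1$,
\[
\I_d^-v\ge f-C_1\eps\ \text{ in }\{v>g+2\eps\},\qquad \I_d^+v\le f+C_1\eps\ \text{ in }\{v<g-2\eps\}.
\]
Then $|v-g|\le C\eps$ in $\R^n$.
\end{lem}

\begin{proof}
Outside $B_{r_2}$ we have $|v-g|\le\eps$, so $D=\{v>g+2\eps\}\subset B_{r_2}$. Let $\tilde v$ equal $v$ in $B_{r_3}$ and $u$ elsewhere. By \eqref{eq:data}, $\|\tilde v-v\|_{\Lw}\le C\eps$, and hence $\I_d^-\tilde v\ge f-C\eps$ in $D$.

By \eqref{eq:bump}, for a large constant $C_2$ the function $\hat v=\tilde v-3\eps-C_2\eps\zeta_2$ satisfies $\I_d^-\hat v\ge f+\eps$ in $D$. Also, $\hat v\le u$ outside $D$. Lemma~\ref{lem:comp} gives $\hat v\le u$, so $v\le g+C\eps$. The lower bound is symmetric.
\end{proof}

\begin{prop}\label{prop:main}
Let $\gamma\in(0,1)$, and let $\Cc\subset X$ be compact. There are a regular operator $\J\in\mathfrak I_s^{\omega(\cdot/\gamma)}(\lambda,\Lambda)$, whose functional is within $\eps$ of $F$ on $B_1\times\Cc$, and a function $v\in C_b^\infty(\R^n)$ such that
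\[
\J v=\tilde f+\kappa(v-g)+\zeta_0\big(\J v-\J(\chi v)\big)\quad\text{and}\quad|v-g|\le C\eps\quad\text{in }\R^n .
\]
Moreover, $\|v\|_{C^{\alpha_0}(\R^n)}\le C_\eps$, with $C_\eps$ independent of $\gamma$ and $\Cc$.

Under the comparison principle one can take $\gamma=1$, and $\J$ inherits translation invariance, concavity and convexity from $\I$.
\end{prop}

\begin{proof}
We choose $\varrho$, $d$ and $j$, in this order. By the H\"older bound in Lemma~\ref{lem:exist}, there is $\varrho$ such that all the functions $v$ given by that lemma satisfy $|\varphi_\varrho*(v-g)-(v-g)|\le\eps$. Consequently
\begin{equation}\label{eq:switch}
\theta_v=1\ \text{ in }\{v>g+2\eps\},\qquad\theta_v=0\ \text{ in }\{v<g-2\eps\}.
\end{equation}
Also, $|\nabla\theta_v|\le L$ for some $L$ independent of $d$ and $j$. Choose $d\in(0,1]$ such that $1+2dL\le1/\gamma$ and $|F_d-F|\le\eps/2$ for $H\in\Cc$. Under the comparison principle, take $d=0$ instead.

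For large $j$, let $v_j$ be given by Lemma~\ref{lem:exist} for $\J^\theta_{d,j}$. A subsequence converges locally uniformly to some $v_\infty$. Let $D'\Subset\{v_\infty>g+2\eps\}$. For large $j$ we have $v_j>g+2\eps$ in $D'$, so \eqref{eq:pen} and \eqref{eq:switch} give
\[
F_{d,j}\big(x,1,\delta v_j(x,\cdot)\big)\ge f(x)-C_1\eps\quad\text{in }D'.
\]
By Lemma~\ref{lem:stab}, $v_\infty$ satisfies the first inequality of Lemma~\ref{lem:close}. The second follows in the same way. Hence $|v_\infty-g|\le C\eps$.

Since $|v_j-g|\le\eps$ outside $B_1$, we get $|v_j-g|\le C\eps$ in $\R^n$ for large $j$. For such a $j$, large enough, $v=v_j$ and $\J=\J_{d,j}^{\theta_v}$ have all the required properties, by Lemma~\ref{lem:op}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The loss in the modulus is compensated by a dilation. For $\gamma\in(0,1]$, the function $u^\gamma(x)=\gamma^{-2s}u(\gamma x)$ solves $\I^\gamma(u^\gamma,x)=f(\gamma x)$ in $B_1$, where $\I^\gamma$ has coefficients $\gamma^{n+2s}K_{ab}(\gamma x,\gamma y)$ and $c_{ab}(\gamma x)$. Thus $\I^\gamma\in\mathfrak I_s^{\omega(\gamma\,\cdot)}(\lambda,\Lambda)$. Its functional is $F(\gamma x,\gamma^{2s}H(\cdot/\gamma))$, so $\I^\gamma\to\I$ as $\gamma\to1$. Also $u^\gamma\to u$.

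Let $\gamma_k=k/(k+1)$, or $\gamma_k=1$ under the comparison principle. Let $g_k=(u\mathbf 1_{B_k})*\varphi_{1/k}$, and let $\tilde f_k\in C_c^\infty(\R^n)$ agree with $f_k$ in $B_{r_3}$. Then \eqref{eq:data} holds for $u^{\gamma_k}$ and $f(\gamma_k\,\cdot)$, with some $\eps_k\to0$.

Apply Proposition~\ref{prop:main} to $\I^{\gamma_k}$ and $u^{\gamma_k}$, with $\gamma=\gamma_k$ and $\chi$ compactly supported. As $\Cc$, take the first $k$ elements of a dense sequence in $X$. Set $\I_k=\J$ and $u_k=\chi v$. Then $\I_k\in\III$ and $\I_k\to\I$. Moreover $|u_k-g_k|\le C\eps_k$ in $\R^n$, which gives $u_k\to u$ and the $L^\infty$ bound. Finally, in $B_r$ we have $\kappa=0$ and $\zeta_0=1$, and the equation for $v$ reduces to $\I_k(u_k,x)=f_k(x)$.
\end{proof}

\section{Approximation with a fixed operator}\label{sec:fixed}

We keep the notation of Section~\ref{sec:smooth}. As above, there are pairs $(g,\tilde f)$ satisfying \eqref{eq:data} with $\eps\to0$ and $g\to u$. So it suffices to find, for each $\eps$, a function within $C\eps$ of $g$ with the desired property.

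\begin{proof}[Proof of Theorem~\ref{thm:fixed}(a)]
Take $\beta\in(0,\alpha_0]$ such that $\omega(t)/t^\beta$ is bounded for $t\le1$. Since $s\le\frac12$, we can fix $\nu\ne1$ with
\[
2s<\nu<2s+\beta,\qquad\nu':=(\nu-1)_+<\min\{\alpha_0,2s\}.
\]
Let $\J,v$ be given by Proposition~\ref{prop:main}, with $\chi\equiv1$, $\gamma=\frac12$, and a set $\Cc$ to be chosen. Then $\J v=q$ in $\R^n$, where $\|q\|_{C^\beta(\R^n)}\le C_\eps$. We claim that
\begin{equation}\label{eq:S}
S:=\sup_{x,y}\frac{|\delta v(x,y)|}{|y|^\nu}\le C_\eps,\quad\text{independently of }\Cc .
\end{equation}
Note that $S<\infty$, and that $[v]_{C^\nu(\R^n)}\le C_\nu S$, by the characterization of H\"older spaces through second differences.

Let $0<|h|\le\frac12$ and $w=v(\cdot+h)-v$. By \eqref{eq:mod} and $\nu>2s$,
\[
\M^+w\ge-C_\eps(1+S)|h|^\beta,\qquad\M^-w\le C_\eps(1+S)|h|^\beta\qquad\text{in }\R^n .
\]
Also, $|w(x+y)-w(x)|\le C_\nu S|h|^\nu(1+|y|/|h|)^{\nu'}$. For $K>2$, apply Theorem~\ref{thm:holder} to $y\mapsto w(x+K|h|y)-w(x)$. We obtain
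\[
2|\delta v(x+h,h)|=|w(x+h)-w(x)|\le C_\eps\big(K^{\nu'-\alpha_0}S|h|^\nu+K^{2s}(1+S)|h|^{2s+\beta}\big).
\]
Choose $K$ large and then $h_0$ small. It follows that $|\delta v(x,h)|\le\frac12(S+1)|h|^\nu$ for all $x$ and all $|h|\le h_0$. For $|h|>h_0$ we use that $v$ is bounded. This proves \eqref{eq:S}.

By the Arzel\`a--Ascoli theorem and dominated convergence, the second differences of all the functions with $\|v\|_{C^\nu(\R^n)}\le C_\eps$ lie in a compact subset of $X$. We take this set as $\Cc$. Then $|\I v-\J v|\le\eps$ in $B_1$, so $|\I v-f|\le2\eps$ in $B_r$. Finally, multiply $v$ by a cut-off equal to $1$ on $B_2\cup\operatorname{supp}g$. This changes $v$, and $\I v$ in $B_1$, by at most $C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(b)]
We construct the supersolution; the subsolution is symmetric. For $\sigma>0$ let $\I^\sigma=\mathcal P+\mathcal Q$, where
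\[
\mathcal Pv(x)=\int_{B_\sigma}\big(\Lambda(\delta v)_+-\lambda(\delta v)_-\big)\,d\mu,\qquad\mathcal Qv(x)=F\big(\delta v(x,\cdot)\mathbf 1_{\R^n\setminus B_\sigma}\big).
\]
Then $\I^\sigma\in\III$ is translation invariant, $\I^\sigma\ge\I$, $\I^\sigma0=\I0$, and $\I^\sigma\to\I$ as $\sigma\to0$.

Apply Lemma~\ref{lem:exist} to the approximations of $\I^\sigma$, with $d=0$ and $\chi\equiv1$, and let $j\to\infty$. We obtain viscosity solutions of
\[
\I^\sigma v^\sigma=q^\sigma:=\tilde f+\kappa(v^\sigma-g)\quad\text{in }\R^n,
\]
with $|v^\sigma-g|\le W$ and $\|v^\sigma\|_{C^{\alpha_0}(\R^n)}\le C_\eps$. By Lemma~\ref{lem:stab}, Lemma~\ref{lem:close} applies to their limit points as $\sigma\to0$. So we can fix $\sigma$ with $|v^\sigma-g|\le C\eps$.

For small $t$, the inf-convolution $V(x)=\inf_z\{v^\sigma(x+z)+|z|^2/t\}$ is within $\eps$ of $v^\sigma$. It satisfies $\delta V\le|y|^2/t$, and $\I^\sigma V\le q^\sigma+\eps$ in the viscosity sense. This inequality holds pointwise wherever $V$ is twice differentiable, hence almost everywhere.

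The integrand of $\mathcal P$ is convex in $\delta V$ and bounded above by $\Lambda|y|^2/t$. By Jensen's inequality and Fubini's theorem,
\[
\mathcal P(V*\varphi_\varsigma)\le(\mathcal PV)*\varphi_\varsigma\le(q^\sigma+\eps-\mathcal QV)*\varphi_\varsigma .
\]
The operator $\mathcal Q$ is Lipschitz for the supremum norm, and $V$, $\mathcal QV$, $q^\sigma$ are uniformly continuous. Therefore, for small $\varsigma$,
\[
\I(V*\varphi_\varsigma)\le\I^\sigma(V*\varphi_\varsigma)\le f+3\eps\quad\text{in }B_r .
\]
We cut off as in part (a), and add a large multiple of $\eps\zeta_0$. By \eqref{eq:bump}, this gives a strict supersolution in $C_c^\infty(\R^n)$ within $C\eps$ of $g$.
\end{proof}

\section{Failure of the approximation above order one}\label{sec:fail}

In this section $s>\frac12$, and $C$ depends only on $n$ and $s$. Apart from Section~\ref{sec:prel}, the notation is independent of the previous sections.

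\subsection{The profile}
Choose a set $Y\subset\R^n$ of $N=4+n(n+1)$ points
\[
p_1,\ p_2,\ q_1,\ q_2,\qquad e_{il}\quad(1\le i\le n,\ 0\le l\le n),
\]
with two properties. For each $i$, the points $e_{i0},\dots,e_{in}$ are affinely independent. Every nontrivial combination of the points of $Y$, with integer coefficients in $[-4,4]$, has length at least $20$. A large dilation of a generic set will do.

Let $\psi\in C_c^\infty(B_3;[0,1])$ equal $1$ in $B_2$, and let $\tilde\psi\in C_c^\infty(B_5;[0,1])$ equal $1$ in $B_4$. Define
\[
\begin{split}
U(x)={}&\sum_{i=1}^2\sum_{\pm}\big(\psi(x\pm p_i)-\psi(x\pm q_i)\big)+\frac15\sum_{i,j=1}^2\sum_{\pm,\pm}(-1)^{i+j}\tilde\psi(x\pm p_i\pm q_j)\\
&+\frac1{15}\sum_{i,l}(x-e_{il})_i\,\psi(x-e_{il}),
\end{split}
\]
and $U^\pm=U\pm\frac15\tilde\psi$. All these bumps have disjoint supports, and $|U|\le1$. Let $Z$ be the union of the balls $B_{5/4}(\pm e)$, $e\in Y$. Fix $R$ such that $B_R$ contains $Z$ and the supports of $U^\pm$.

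For $e\in Y$, put $k_e=\frac12\big(\varphi(\cdot-e)+\varphi(\cdot+e)\big)$ and
\[
z_e[v](x)=\int\delta v(x,y)k_e(y)\,dy=(k_e*v)(x)-v(x),\qquad z[v]=(z_e[v])_{e\in Y}.
\]
At the origin, $z_{p_i}[U]=1$ and $z_{q_j}[U]=-1$. The operator will use these values to recognize the profile. The next lemma says that it does not recognize $U^+$ from above, or $U^-$ from below, at any point.

\begin{lem}\label{lem:gate}
Everywhere in $\R^n$ we have $\min_iz_{p_i}[U^+]\le\frac45$ and $\max_jz_{q_j}[U^-]\ge-\frac45$.
\end{lem}

\begin{proof}
We prove the first inequality. If $x\in B_4$, then $U^+(x)=\frac15$ and $k_{p_1}*U^+\le1$. If $x\in B_3(\pm q_j)$, take $i\neq j$; then $(k_{p_i}*U^+)(x)=-\frac15$ and $U^+(x)\ge-1$.

In all other cases $U^+(x)\ge-\frac15$. Outside the four balls $B_3(\pm p_i)$ we have $U^+\le\frac15$. By the choice of $Y$, the two balls $B_1(x\pm p_1)$ can both meet the union of these four only if $x\in B_4$. Hence $z_{p_1}[U^+](x)\le\frac12(1+\frac15)+\frac15=\frac45$.

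The second inequality is symmetric, with $j=i$ when $x\in B_3(\pm p_i)$.
\end{proof}

The bumps at $e_{il}$ serve to locate the center of the profile. By affine independence, there is a linear map $z\mapsto(\hat x(z),E(z))\in\R^n\times\R^{n\times n}$ determined by
\[
\tfrac1{30}(\hat x+Ee_{il})_i=z_{e_{il}}-\tfrac12(z_{p_1}+z_{q_1})\quad\text{for all }i,l.
\]
It vanishes on $\mathbf 1=(1,\dots,1)$. Let $\xi(z)\in\R^n$ be a smooth, compactly supported function of $(\hat x(z),E(z))$, equal to $(\Id+E)^{-1}\hat x$ when $|\hat x|\le1$ and $|E|\le\frac12$. Then $\xi(z+t\mathbf 1)=\xi(z)$.

Let $J$ be a matrix with $|J-\Id|\le\frac1{4R}$, and set $m^J_e=k_e*(U\circ J)$. Since $J$ moves the points of $Z$ by at most $\frac14$, for $|x|\le\frac14$ we have
\[
m^J_{p_i}=1,\qquad m^J_{q_j}=-1,\qquad m^J_{e_{il}}(x)=\tfrac1{30}\big(Jx+(J-\Id)e_{il}\big)_i .
\]
Thus $(\hat x,E)(m^J(x))=(Jx,J-\Id)$, and so
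\begin{equation}\label{eq:read}
\xi(m^J(x))=x,\qquad\Big|\frac1N\sum_em^J_e(x)\Big|\le\frac1{30}\qquad\text{for }|x|\le\tfrac14 .
\end{equation}
It is essential that the first identity holds for all these $J$. This prevents linear distortions of the profile from accumulating across scales.

\subsection{The operator}
Fix $\theta\in(0,1)$ with $\theta\|\nabla U\|_{L^\infty}\|D\xi\|_{L^\infty}\le1/N$. For a small $\rho>0$, define on $\R^N$
\[
T(z)=\frac1N\sum_ez_e+\theta\rho\,U\big(\xi(z)/\rho\big),
\]
\[
G(z)=\Big(\min\big\{T,\,z_{p_1}-\tfrac9{10},\,z_{p_2}-\tfrac9{10}\big\}\Big)_+-\Big(\max\big\{T,\,z_{q_1}+\tfrac9{10},\,z_{q_2}+\tfrac9{10}\big\}\Big)_- ,
\]
where $t_-=\max\{-t,0\}$. By the choice of $\theta$, we have $0\le\partial_eT\le2/N$. Hence:
\begin{enumerate}
\item[(G1)] $G$ is nondecreasing and $2$-Lipschitz in each variable, and $|G|\le|T|$.
\item[(G2)] $G\le0$ if $\min_iz_{p_i}\le\frac9{10}$, and $G\ge0$ if $\max_jz_{q_j}\ge-\frac9{10}$. In particular, $G=0$ if $\max_e|z_e|\le\frac9{10}$.
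\item[(G3)] Let $t\ge0$. If $T\le-t$ and $\max_jz_{q_j}\le-\frac9{10}-t$, then $G\le-t$. If $T\ge t$ and $\min_iz_{p_i}\ge\frac9{10}+t$, then $G\ge t$.
\end{enumerate}
Set $\lambda=\rho^4$ and
\[
\I=\lambda\Delta^s+\sum_{j\ge0}\G_j,\qquad\G_jv(x)=(\theta\rho)^j\rho^{-2sj}\,G\Big((\theta\rho)^{-j}z[v(x+\rho^j\,\cdot)](0)\Big).
\]
We assume $R\rho<\frac1{16}$. Then the kernels $k_e(\cdot/\rho^j)$ have disjoint supports for different $j$. By (G1) and $G(0)=0$, the series defines a functional $F$ on $X$ with $F(0)=0$. Moreover, $F(H)-F(H')=\int(H-H')K$ for some kernel of the form
\[
K(y)=\lambda|y|^{-n-2s}+\sum_{j,e}c_{j,e}\,\rho^{-j(n+2s)}k_e(y/\rho^j),\qquad0\le c_{j,e}\le2 .
\]
All these kernels satisfy \eqref{eq:K} with $\Lambda=C$, and
\[
F(H)=\inf_{H'\in X}\sup_K\Big\{\int(H-H')K+F(H')\Big\}.
\]
So $\I$ is a translation invariant element of $\III$.

The functionals of $\overline\I=\I+\lambda\Nn$ and $\underline\I=\I-\lambda\Nn$ are nondecreasing, so viscosity inequalities for them make sense. Let $P$ be affine and $v'(x)=(v-P)(x_1+\rho x)/(\theta\rho)$. Directly from the definitions,
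\begin{equation}\label{eq:scale}
\G_jv'(x)=\vartheta\,\G_{j+1}v(x_1+\rho x),\qquad\overline\I v'(x)=\vartheta\,(\overline\I-\G_0)v(x_1+\rho x),\qquad\vartheta:=\frac{\rho^{2s-1}}\theta,
\end{equation}
and likewise for $\underline\I$. Since $s>\frac12$, the factor $\vartheta$ is small with $\rho$. Thus the coarser scales act as a small error on the finer ones.

\subsection{Passing to the next scale}
Let $\sigma=\rho^{s+1/2}$, so that $\rho^{2s}\ll\sigma\ll\rho$ as $\rho\to0$. Let $\eta>0$.

\begin{defi}
A function $w\in C(B_1)\cap\Lw$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $|w|\le2$ in $B_1$, and $\|w\|_{\Lw}\le\rho^{-2}$;
\item[(A2)] $|w(x)-U(Jx)|\le\eta$ in $Z$, for some $J$ with $|J-\Id|\le\frac1{4R}$;
\item[(A3)] $\overline\I w\ge-\sigma$ and $\underline\I w\le\sigma$ in $B_1$, in the viscosity sense.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:step}
There is $\eta\in(0,\frac12)$ such that the following holds for all sufficiently small $\rho$. If $w$ is admissible, then there are $x_1\in B_{1/8}$ and an affine function $P$ such that
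\[
w'(x)=\frac{(w-P)(x_1+\rho x)}{\theta\rho}
\]
is admissible, even with the bounds $2,\rho^{-2},\eta$ in {\rm(A1)--(A2)} halved. Moreover,
\begin{equation}\label{eq:G0}
|\G_0w|\le\theta\rho\quad\text{in }B_\rho(x_1).
\end{equation}
\end{prop}

\begin{proof}
Throughout the proof, $\eta$ is small depending on $n,s$, and $\rho$ is small depending on $n,s,\eta$.

\step{1} We locate the next center. Let $m_e=k_e*w$, $\bar m=\frac1N\sum_em_e$ and $\Xi=\xi(m)$. In $B_{1/4}$ these smooth functions depend only on $w|_Z$. By (A2), $|m_e-m_e^J|\le\eta$ there, and $\|m-m^J\|_{C^2(B_{1/4})}\le C\eta$. So \eqref{eq:read} gives, in $B_{1/4}$,
\[
\|\Xi-\mathrm{id}\|_{C^2}\le C\eta,\qquad\|\bar m\|_{C^2}\le C,\qquad|\bar m|\le\tfrac1{30}+\eta .
\]
By the contraction principle, $\Xi$ has a zero $x_1$ with $|x_1|\le C\eta$. Put $J'=D\Xi(x_1)$, so that $|J'-\Id|\le C\eta\le\frac1{4R}$. For $|x|\le\frac1{8\rho}$, the map $\tilde\Xi(x)=\Xi(x_1+\rho x)/\rho$ satisfies
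\begin{equation}\label{eq:Xi}
|\tilde\Xi(x)-x|\le C\eta|x|,\qquad|\tilde\Xi(x)-J'x|\le C\rho|x|^2,\qquad|U^\pm(\tilde\Xi(x))-U^\pm(x)|\le C\eta .
\end{equation}
For the last bound, note that both terms vanish when $|x|\ge2R$. Since $z[w]=m-w\mathbf 1$, we have
\begin{equation}\label{eq:T}
T(z[w])=\Pi-w,\qquad\text{where }\ \Pi:=\bar m+\theta\rho\,U(\Xi/\rho).
\end{equation}

\step{2} Let $t=\theta\rho\eta/4$. We claim that $\Psi^-\le w\le\Psi^+$ in $B_{1/8}(x_1)$, where
\[
\Psi^\pm(x)=\bar m(x)+\theta\rho\,U^\pm\big(\Xi(x)/\rho\big)\pm\big(1000|x-x_1|^2+t\big).
\]
Suppose that $w-\Psi^+$ has a positive maximum over $\overline{B_{1/8}(x_1)}$, at a point $\bar x$. By (A1), $1000|\bar x-x_1|^2<3$, so $|\bar x-x_1|<\frac1{16}$. Let $\phi$ equal $\Psi^++(w-\Psi^+)(\bar x)$ in $B_{1/16}(\bar x)$, and $w$ elsewhere. By (A3), $\overline\I\phi(\bar x)\ge-\sigma$. We estimate each term of $\overline\I\phi(\bar x)$.

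\emph{The term $j=0$.} The kernels $k_e$ vanish in $B_{19}$, so $z[\phi](\bar x)=z[w](\bar x)$. As $U^+\ge U$, we have $w(\bar x)>\Pi(\bar x)+t$, and so $T\le-t$ by \eqref{eq:T}. Also, for $j=1,2$,
\[
z_{q_j}=m_{q_j}(\bar x)-w(\bar x)\le-1+\eta+\big(\tfrac1{30}+\eta+\theta\rho\big)\le-\tfrac9{10}-t .
\]
By (G3), $\G_0\phi(\bar x)\le-t$.

\emph{The term $j=1$.} All the terms with $j\ge1$ involve only values of $\phi$ in $B_{1/16}(\bar x)$, so they can be evaluated on $\Psi^+$. The function $\Psi^+(x_1+\rho x)/(\theta\rho)$ is the sum of $U^+(\tilde\Xi(x))$ and of a function whose Hessian is bounded by $C\rho$. By \eqref{eq:Xi} and Lemma~\ref{lem:gate}, the argument $z$ of $G$ in $\G_1\phi(\bar x)$ satisfies
\[
\min_iz_{p_i}\le\tfrac45+C\eta+C\rho\le\tfrac9{10}.
\]
By (G2), $\G_1\phi(\bar x)\le0$.

\emph{The terms $j\ge2$.} We have $|D^2\Psi^+|\le C/\rho$. So the argument of $G$ in $\G_j\phi(\bar x)$ is bounded by $C\rho^{-1}(\rho/\theta)^j\le C\rho\le\frac9{10}$. By (G2), these terms vanish.

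Finally, $\Nn\phi(\bar x)\le C\rho^{-2}$, by (A1) and the bound on $D^2\Psi^+$. Altogether,
\[
-\rho^{s+1/2}\le\overline\I\phi(\bar x)\le-t+2\lambda\Nn\phi(\bar x)\le-\tfrac14\theta\eta\rho+C\rho^2 .
\]
This is false for small $\rho$, because $s>\frac12$. The inequality $w\ge\Psi^-$ is proved symmetrically, using $\underline\I$ and the other halves of (G2), (G3) and Lemma~\ref{lem:gate}.

\step{3} Let $P$ be the first order Taylor polynomial of $\bar m$ at $x_1$. By Step 2 and \eqref{eq:Xi},
\[
|w'(x)-U(J'x)|\le\tfrac15\tilde\psi(\tilde\Xi(x))+\tfrac\eta4+C\rho\quad\text{in }B_R .
\]
The first term on the right vanishes in $Z$, and $U\circ J'$ vanishes in $B_1$. Hence $|w'-U\circ J'|\le\eta/2$ in $Z$, and $|w'|\le1$ in $B_1$.

For $|x|\le\frac1{2\rho}$ we have $|w'|\le C/\rho$. In the complement we change variables, and use that $\|P\|_{\Lw}\le C$ since $2s>1$. This gives
\[
\|w'\|_{\Lw}\le C\rho^{-1}+C\vartheta\big(\|w\|_{\Lw}+1\big)\le\tfrac12\rho^{-2}.
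\]
By Step 2, in $B_\rho(x_1)$ we have $|\Pi-w|\le\frac15\theta\rho+1000\rho^2+t\le\theta\rho$. So (G1) and \eqref{eq:T} yield \eqref{eq:G0}.

It remains to check (A3). The value of $\G_0w$ at a touching point does not change when $w$ is replaced by a test function within $B_\rho(x_1)$. By \eqref{eq:scale} and \eqref{eq:G0}, $w'$ therefore satisfies (A3) with the bound $\vartheta(\sigma+\theta\rho)\le2\rho^{2s}\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Take $\eta,\rho$ as in Proposition~\ref{prop:step}, with $\rho$ so small that also $\rho^\alpha<\theta$, $\vartheta\le\frac12$, $4\rho^{2s}\le\sigma$ and $\|w_s\|_{L^1}\le\rho^{-2}$. Let $u$ solve $\I u=0$ in $B_1$, with $u=U$ outside. Then $|u|\le1$, and $u$ is admissible with $J=\Id$.

Iterating Proposition~\ref{prop:step}, we obtain points $x_j$, with $x_0=0$ and $|x_{j+1}-x_j|<\rho^j/8$, and affine functions $P_j$, such that
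\[
u^{(j)}(x)=(\theta\rho)^{-j}(u-P_j)(x_j+\rho^jx)
\]
is admissible, with halved bounds in (A1)--(A2) when $j\ge1$. The balls $B_{\rho^j}(x_j)$ are nested, and $B_{R\rho^j}(x_j)\subset B_{1/4}$ for $j\ge1$. By \eqref{eq:scale} and \eqref{eq:G0}, for each $i\ge1$,
\begin{equation}\label{eq:coarse}
\vartheta^i\sum_{j<i}|\G_ju|\le\sum_{j<i}\vartheta^{i-j}\theta\rho\le2\rho^{2s}\le\frac\sigma2\quad\text{in }B_{\rho^i}(x_i).
\end{equation}

Now let $u_k\to u$ satisfy \eqref{eq:near}, and fix $i\ge1$ with $\vartheta^iM\le\sigma/4$. Define $u_k^{(i)}$ with the same $x_i$ and $P_i$ as $u^{(i)}$. Then $u_k^{(i)}\to u^{(i)}$ uniformly in $B_R$ and in $\Lw$, so (A1) and (A2) hold for large $k$. For each $j<i$, we also have $\G_ju_k\to\G_ju$ uniformly in $B_{\rho^i}(x_i)$. Hence \eqref{eq:scale}, applied $i$ times, and \eqref{eq:coarse} give (A3) for large $k$. Thus $u_k^{(i)}$ is admissible.

Fix such a $k$, and iterate Proposition~\ref{prop:step} starting from $u_k^{(i)}$. By (A2), every iterate $w$ satisfies $\delta w(0,p_1)-\delta w(0,q_1)\ge2-2\eta\ge1$. So for every $j\ge i$ there is a point $x_j'$, with $B_{R\rho^j}(x_j')\subset B_{1/2}$, such that
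\[
\delta u_k(x_j',\rho^jp_1)-\delta u_k(x_j',\rho^jq_1)\ge(\theta\rho)^j .
\]
If $u_k$ belonged to $C^{1,\alpha}(B_{1/2})$, the left-hand side would be $O(\rho^{(1+\alpha)j})$. This is impossible, since $\rho^\alpha<\theta$.

The last assertion follows, because any smooth subsequence with $\I u_k$ bounded in $B_{1/2}$ would satisfy \eqref{eq:near}.
\end{proof}

\end{document}
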